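\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nc}{\mathrm N}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\zer}{\operatorname{zer}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Sharp step-size conditions for generalized Nash equilibrium seeking with dynamic tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belgioioso, Nedi\'c and Grammatico asked whether their distributed algorithm for aggregative games on time-varying networks converges with fixed step sizes. Under their cocoercivity assumption the answer is no: one game, on one fixed network, defeats every fixed step size. For vanishing steps the critical decay is $k^{-1/3}$. Cube-summability suffices for convergence, with no boundedness assumption on the dual variables, while every non-increasing sequence that is not $O(k^{-1/3})$ fails on some game. The optimal worst-case residual over non-increasing steps is of order $K^{-1/3}$ after $K$ stages. For $\xi$-strongly monotone games the answer is yes: fixed steps of order $\sqrt\xi$ give convergence, and this order is optimal.
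\end{abstract}

\section{Introduction}
In an aggregative game, the cost of an agent depends on the other agents only through the average decision. When no coordinator broadcasts this average, the agents must estimate it over a communication network. Since the work of Koshal, Nedi\'c and Shanbhag \cite{KNS}, the standard estimator has been dynamic tracking: each agent mixes the estimates of its neighbors and adds its own latest move.

Belgioioso, Nedi\'c and Grammatico \cite{BNG} combined this estimator with a Krasnosel'skii--Mann (KM) process to compute a generalized Nash equilibrium (GNE) on time-varying networks. They prove convergence for cocoercive pseudo-gradients and square-summable KM steps, assuming that the dual iterates stay bounded. Their simulations converge with a fixed step too, and they leave open whether this holds in general.

Fixed steps have since been justified for related algorithms, mostly under strong monotonicity. Time-invariant networks are treated in \cite{GP,BBG,CFFMN,LPAL}. For time-varying networks, \cite{BG20} excludes coupling constraints, and \cite{BBeG} considers equality constraints without local constraints. Without strong monotonicity, the methods in \cite{LSC,TN} use vanishing parameters, and lower bounds on the rate are listed as an open direction in \cite{TN}. It is known that monotonicity can be lost once the estimates are included in the state \cite{BG22}. This explains why the usual proofs stop, but it does not decide whether the algorithm diverges.

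\subsubsection*{Contribution}
We answer the question in \cite{BNG} and determine the admissible KM steps $\gamma_k$ up to a borderline case.
\begin{enumerate}[(i)]
\item For cocoercive games, $\sum\gamma_k=\infty$ and $\sum\gamma_k^3<\infty$ imply convergence, without assuming bounded dual iterates (Theorem \ref{th:cube}). Every non-increasing sequence with $\sup_k k\gamma_k^3=\infty$ fails on some game (Theorem \ref{th:sharp}).
\item There is a single strictly monotone, cocoercive game on which every fixed step fails, however small (Theorem \ref{th:fixed}).
\item Over non-increasing steps, the optimal worst-case residual after $K$ stages is $\Theta(K^{-1/3})$ (Theorems \ref{th:cube} and \ref{th:fixed}).
\item For $\xi$-strongly monotone games with local and coupling constraints, fixed steps of order $\sqrt\xi$ converge on time-varying networks (Theorem \ref{th:strong}). This order is optimal (Theorem \ref{th:fixed}).
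\item The instability also occurs in large populations of identical agents with a linear price, where neither momentum nor gradient extrapolation removes it (Proposition \ref{pr:large}).
\end{enumerate}
The positive results use the splitting in \cite{BNG}, quasi-Fej\'er arguments \cite{Com}, and small-gain reasoning as in \cite{NOS}. Cube-summable steps appeared earlier as a sufficient condition for cyclic coordinate updates \cite{CWY}. To our knowledge, the counterexamples and lower bounds are new.

\subsubsection*{Organization of the paper}
Sections \ref{sec:PS} and \ref{sec:alg} recall the problem and the algorithm. Section \ref{sec:conv} proves convergence and Section \ref{sec:div} proves the matching negative results. Section \ref{sec:concl} states what remains open. Technical lemmas are proved in the Appendix.

\subsubsection*{Basic notation}
For $\bs v=\col(v_1,\dots,v_N)$, let $\bar v=\frac1N\sum_i v_i$ and $\bs v_\perp=\bs v-\1\otimes\bar v$. We write $\|v\|_\Phi^2=v^\top\Phi v$ and $(a)_+=\max\{a,0\}$. The symbol $\Delta$ denotes the forward difference, $\Delta v^k=v^{k+1}-v^k$. We identify $\R^2$ with $\CC$, with imaginary unit $\ii$, conjugate $a^\dagger$ and inner product $\langle a,b\rangle=\re(a^\dagger b)$.

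\subsubsection*{Operator theoretic definitions}
$\nc_S$ and $\proj_S$ are the normal cone of, and the projection onto, a closed convex set $S$. A mapping $F$ is $\chi$-cocoercive if $\langle Fx-Fy,x-y\rangle\ge\chi\|Fx-Fy\|^2$. It is $\xi$-strongly monotone if the same inner product is at least $\xi\|x-y\|^2$. It is $\nu$-averaged if it equals $(1-\nu)\Id+\nu F'$ with $F'$ nonexpansive.

\section{Problem statement}\label{sec:PS}
Agent $i\in\{1,\dots,N\}$ minimizes $J_i(x_i,\bar x)$ over $x_i\in\Omega_i\subset\R^n$, subject to the shared constraint $\sum_j(C_jx_j-c_j)\le0$ in $\R^m$. Let $\bs\Omega=\prod_i\Omega_i$ and $C=[C_1|\cdots|C_N]$, and define
\[
F_i=\nabla_1J_i+\tfrac1N\nabla_2J_i,\qquad
\bs F(\bs x,\bs\sigma)=\col\big(F_i(x_i,\sigma_i)\big)_{i},\qquad
F(\bs x)=\bs F(\bs x,\1\otimes\bar x).
\]
A variational GNE (v-GNE) is a solution of the variational inequality defined by the pseudo-gradient $F$ and the joint feasible set.

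\begin{assumption}\label{as:game}
Each $\Omega_i$ is non-empty, compact and convex, and the feasible set satisfies Slater's condition. Each cost is continuously differentiable, and convex in the agent's own decision. The mapping $F$ is $\chi$-cocoercive on $\bs\Omega$, and $\bs F$ is $L$-Lipschitz on $\bs\Omega\times\R^{nN}$.
\end{assumption}

This is the setting of \cite{BNG}. We state the Lipschitz condition for all values of the second argument because the estimates can leave the convex hull of the local sets.

\subsection{Communication networks}
\begin{assumption}\label{as:net}
The communication graphs are undirected, and the union of any $Q$ consecutive graphs is connected. The mixing matrices $W(k)=[w_{i,j}(k)]$ are doubly stochastic. Their entries on the diagonal and on the current edges exceed a positive constant, and their other entries are zero.
\end{assumption}

By \cite[Lemma 1]{BNG}, there are $\theta\ge1$ and $\rho\in[\frac12,1)$ such that
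\begin{equation}\label{eq:mix}
\|W(k)\cdots W(s)-\tfrac1N\1\1^\top\|\le\theta\rho^{k-s}\qquad(k\ge s\ge0).
\end{equation}
Below, $(\theta,\rho)$ is any such pair, and $\varrho:=\sqrt\rho$.

\subsection{GNE as zeros of a monotone operator}
Each agent keeps a dual variable $\lambda_i\in\R^m_{\ge0}$. For $\bs\omega=\col(\bs x,\bs\lambda)$ and $C_{\rm f}=\1\otimes C$, let $T=T_1+T_2$, where
\[
T_1\bs\omega=\begin{bmatrix}F(\bs x)\\ \bs\lambda_\perp+\1\otimes\bar c\end{bmatrix},\quad
T_2\bs\omega=\begin{bmatrix}\nc_{\bs\Omega}(\bs x)+\frac1NC_{\rm f}^\top\bs\lambda\\ \nc_{\R^{mN}_{\ge0}}(\bs\lambda)-\frac1NC_{\rm f}\bs x\end{bmatrix},\quad
\Phi=\begin{bmatrix}\alpha_{\rm d}^{-1}&-\frac1NC_{\rm f}^\top\\-\frac1NC_{\rm f}&\beta_{\rm d}^{-1}\end{bmatrix}.
\]
Here $\alpha_{\rm d}=\operatorname{diag}(\alpha_i)\otimes I_n$ and $\beta_{\rm d}=\operatorname{diag}(\beta_i)\otimes I_m$. The forward-backward operator is $R=(\Id+\Phi^{-1}T_2)^{-1}\circ(\Id-\Phi^{-1}T_1)$.

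\begin{assumption}\label{as:step}
For some $0<\delta\le\min\{1,\chi\}$ and $\tau>\frac1{2\delta}$, we have $0<\alpha_i\le(\|C_i\|+\tau)^{-1}$ and $0<\beta_i\le(\frac1N\sum_j\|C_j\|+\tau)^{-1}$.
\end{assumption}

In particular, $\tau>\frac12$ and $\alpha_i<2$.

\begin{lemma}[{\cite[Lemmas 3, 9, 11, Proposition 2]{BNG}}]\label{lem:known}
Let Assumptions \ref{as:game} and \ref{as:step} hold. Then $T_1$ is $\delta$-cocoercive, $T_2$ is maximally monotone, and $\Phi\succeq\tau I$. On $\bs\Omega\times\R^{mN}_{\ge0}$, the mapping $R$ is $\nu$-averaged in $\|\cdot\|_\Phi$, with $\nu=\frac{2\delta\tau}{4\delta\tau-1}\in(\frac12,1)$. Its fixed points form the non-empty set $\zer(T)$. At each of them, $\bs x$ is a v-GNE and $\bs\lambda_\perp=0$.
\end{lemma}

\section{The distributed GNE seeking algorithm}\label{sec:alg}
We study the following method without modification.

\medskip\hrule\smallskip
\noindent\textsc{Algorithm 1} \cite[Algorithm 3]{BNG}
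\smallskip\hrule\smallskip
\noindent Choose $x_i^{-1},x_i^0,\tilde x_i^{-1}\in\Omega_i$ and $\lambda_i^0\ge0$. Set $\sigma_i^0=x_i^0$, $z_i^0=\lambda_i^0$ and $y_i^0=C_i(2\tilde x_i^{-1}-x_i^{-1})-c_i$. At stage $k$, with $\gamma_k\in[0,1]$, agent $i$ computes
\begin{align*}
(\hat\sigma_i^k,\hat y_i^k,\hat z_i^k)&=\textstyle\sum_jw_{i,j}(k)\,(\sigma_j^k,y_j^k,z_j^k),\\
\tilde x_i^k&=\proj_{\Omega_i}\big(x_i^k-\alpha_i(F_i(x_i^k,\hat\sigma_i^k)+C_i^\top\hat z_i^k)\big),\\
y_i^{k+1}&=\hat y_i^k+C_i(2\tilde x_i^k-x_i^k)-C_i(2\tilde x_i^{k-1}-x_i^{k-1}),\\
\tilde\lambda_i^k&=\proj_{\R^m_{\ge0}}\big(\lambda_i^k+\beta_i(y_i^{k+1}-\lambda_i^k+\hat z_i^k)\big),\\
(x_i^{k+1},\lambda_i^{k+1})&=(1-\gamma_k)(x_i^k,\lambda_i^k)+\gamma_k(\tilde x_i^k,\tilde\lambda_i^k),\\
(\sigma_i^{k+1},z_i^{k+1})&=(\hat\sigma_i^k+\Delta x_i^k,\ \hat z_i^k+\Delta\lambda_i^k).
\end{align*}
\hrule\medskip

Let $\tilde{\bs\omega}^k=\col(\tilde{\bs x}^k,\tilde{\bs\lambda}^k)$. The error and the residual at stage $k$ are
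\[
e^k=\tilde{\bs\omega}^k-R\bs\omega^k,\qquad r_k=\|R\bs\omega^k-\bs\omega^k\|_\Phi .
\]
The analysis in \cite{BNG} bounds the error by the recent step sizes. We bound it by the recent moves, through the sequence
\begin{equation}\label{eq:E}
E_0=\|\bs\sigma^0\|+\|\bs y^0\|+\|\bs z^0\|+\operatorname{diam}\bs\Omega,\qquad
E_{k+1}=\varrho E_k+\tfrac12\|\Delta\bs\omega^k\|.
\end{equation}

\begin{lemma}\label{lem:err}
Let Assumptions \ref{as:game}--\ref{as:step} hold. There are vectors $p^k$, whose dual blocks sum to zero over the agents, such that
\begin{equation}\label{eq:incl}
\Phi(\bs\omega^k-\tilde{\bs\omega}^k)-T_1\bs\omega^k-p^k\in T_2\tilde{\bs\omega}^k,\qquad
\max\{\|p^k\|,\|e^k\|_\Phi\}\le cE_k .
\end{equation}
The constant $c\ge1$ depends only on $\theta$, $\rho$, $L$ and $\max_i\|C_i\|$. If $C=0$, it does not depend on $\rho$.
\end{lemma}
\begin{proof} See Appendix \ref{app:err}. \end{proof}

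\section{Convergence analysis}\label{sec:conv}
In this section Assumptions \ref{as:game}--\ref{as:step} hold, $\bs\omega^*\in\zer(T)$ is arbitrary, and $d_k=\|\bs\omega^k-\bs\omega^*\|_\Phi$.

\subsection{Cocoercive games}
\begin{theorem}\label{th:cube}
Let $\bar\nu=\frac1\nu-1\in(0,1)$ and $\Gamma=\big(\sqrt{\bar\nu}\,(1-\varrho)/(4c)\big)^3$.
\begin{enumerate}[(i)]
\item If $\sum_{k<K}\gamma_k^3\le\Gamma$, then
\[
\textstyle\sum_{k<K}\gamma_k\|e^k\|_\Phi\le d_0+E_0,\qquad
\bar\nu\sum_{k<K}\gamma_kr_k^2\le(2d_0+E_0)^2 .
\]
In particular, $\gamma_k\equiv(\Gamma/K)^{1/3}$ gives $\min_{k<K}r_k=O(K^{-1/3})$.
\item If $\sum_k\gamma_k=\infty$ and $\sum_k\gamma_k^3<\infty$, then $\bs\omega^k$ converges to a point of $\zer(T)$, so $\bs x^k$ converges to a v-GNE.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\Delta\bs\omega^k=\gamma_k(R\bs\omega^k-\bs\omega^k+e^k)$. Since $R$ is $\nu$-averaged and $\gamma_k\le1$,
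\begin{equation}\label{eq:fejer}
d_{k+1}\le(d_k^2-\bar\nu\gamma_kr_k^2)^{1/2}+\gamma_k\|e^k\|_\Phi .
\end{equation}
Put $S_k=\bar\nu\sum_{s<k}\gamma_sr_s^2$ and $X=c\sum_{k<K}\gamma_kE_k$. By \eqref{eq:fejer} and the triangle inequality in $\R^2$, the quantity $(d_k^2+S_k)^{1/2}$ increases by at most $c\gamma_kE_k$ at stage $k$. Hence $\sqrt{S_K}\le d_0+X$.

Since $\frac12\|\cdot\|\le\|\cdot\|_\Phi$ and $c\gamma_k\le(1-\varrho)/4$, we also have $E_{k+1}\le\frac{1+\varrho}2E_k+\gamma_kr_k$ for $k<K$. Take sequence norms over $k<K$. H\"older's inequality gives $\|\gamma r\|_{3/2}\le\|\sqrt\gamma\|_6\|\sqrt\gamma\,r\|_2\le\sqrt{S_K/\bar\nu}$. By H\"older's inequality and Young's convolution inequality,
\[
X\le c\|\gamma\|_3\|E\|_{3/2}
\le\frac{2c\,\Gamma^{1/3}}{1-\varrho}\Big(E_0+\sqrt{S_K/\bar\nu}\Big)
\le\tfrac12(E_0+d_0+X).
\]
Thus $X\le d_0+E_0$, and both bounds follow.

(ii) The argument above applies from any initial stage $k_0$. Choose $k_0$ with $\sum_{k\ge k_0}\gamma_k^3\le\Gamma$. Then $\sum\gamma_k\|e^k\|_\Phi$ and $\sum\gamma_kr_k^2$ are finite. By \eqref{eq:fejer}, $d_k$ converges for every $\bs\omega^*\in\zer(T)$. Since $\sum\gamma_k=\infty$, we have $\liminf r_k=0$, so a subsequence converges to a fixed point of $R$. Taking that point as $\bs\omega^*$ gives $d_k\to0$.
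\end{proof}

\subsection{Strongly monotone games}
The operator $T$ need not be strongly monotone even when $F$ is. However, by Lemma \ref{lem:err}, the perturbation $p^k$ acts only in directions in which $T_1$ is.

\begin{theorem}\label{th:strong}
Let $F$ also be $\xi$-strongly monotone, with $0<\xi\le1$, and let $\gamma_k\equiv\gamma$ satisfy
\begin{equation}\label{eq:gam}
0<\gamma\le\min\Big\{1,\ \frac{\delta\tau}4,\ \frac{(1-\varrho)\sqrt{\xi\tau}}{13c}\Big\}.
\end{equation}
Then $\bs\omega^k$ converges to a point of $\zer(T)$ from every initial condition. In particular, $\gamma=1$ is admissible when $\tau$ is large enough.
\end{theorem}

\begin{proof}
Let $u^k=\tilde{\bs\omega}^k-\bs\omega^k$, $t^k=T_1\bs\omega^k-T_1\bs\omega^*$ and $I_k=\langle t^k,\bs\omega^k-\bs\omega^*\rangle$. Monotonicity of $T_2$, together with \eqref{eq:incl} and $-T_1\bs\omega^*\in T_2\bs\omega^*$, gives
\[
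d_{k+1}^2\le d_k^2-\gamma(2-\gamma)\|u^k\|_\Phi^2
-2\gamma\big(I_k+\langle t^k,u^k\rangle+\langle p^k,\bs\omega^k-\bs\omega^*\rangle+\langle p^k,u^k\rangle\big).
\]
We have $I_k\ge\delta\|t^k\|^2$ and $I_k\ge\xi(\|\bs x^k-\bs x^*\|^2+\|\bs\lambda^k_\perp\|^2)$. Since the dual blocks of $p^k$ sum to zero, $|\langle p^k,\bs\omega^k-\bs\omega^*\rangle|\le\|p^k\|\sqrt{I_k/\xi}$. Using $\Phi\succeq\tau I$, the three inner products are therefore bounded in absolute value, respectively, by
\[
\tfrac23I_k+\tfrac3{8\delta\tau}\|u^k\|_\Phi^2,\qquad
\tfrac16I_k+\tfrac3{2\xi}\|p^k\|^2,\qquad
\tfrac1{16}\|u^k\|_\Phi^2+8\|p^k\|^2 .
\]
By \eqref{eq:gam} and $\delta\tau>\frac12$, we have $\gamma+\frac3{4\delta\tau}\le\frac{13}8$. Hence
\begin{equation}\label{eq:strong}
d_{k+1}^2\le d_k^2-\tfrac\gamma4\|u^k\|_\Phi^2+\tfrac{19\gamma}\xi\|p^k\|^2 .
\end{equation}
Young's convolution inequality, applied to \eqref{eq:E}, gives
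\[
\textstyle\sum_{k<K}\|p^k\|^2\le\frac{c^2}{(1-\varrho)^2}\big(E_0^2+\frac{\gamma^2}\tau\sum_{k<K}\|u^k\|_\Phi^2\big).
\]
Sum \eqref{eq:strong} and use \eqref{eq:gam}. Since $19/169<1/4$, both $\sum\|u^k\|_\Phi^2$ and $\sum\|p^k\|^2$ are finite. Thus $E_k\to0$ and $r_k\le\|u^k\|_\Phi+cE_k\to0$. By \eqref{eq:strong}, $d_k$ converges for every $\bs\omega^*$. We conclude as in Theorem \ref{th:cube}(ii).
\end{proof}

\section{Divergence analysis}\label{sec:div}
The examples need no active coupling constraint. We take $m=1$, $C_i=0$, $c_i=1$ and $\lambda_i^0=0$, so that $\bs\lambda^k\equiv0$. We also take $\alpha_i=\alpha$ for all $i$.

The mechanism is the following. A cocoercive mapping can rotate the iterates at a small rate $\varepsilon$ while attracting them only at rate $\varepsilon^2$. The estimates lag behind the rotation, and the lag can push the iterates outward at rate $\gamma\varepsilon$. This prevails when $\varepsilon$ is small compared with $\gamma$.

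\subsection{A large population with a linear price}
Let $N\ge7$, let each $\Omega_i\subset\CC$ be a disc centered at $0$, and let
\[
J_i(x_i,\bar x)=\tfrac12(N^{-1}+N^{-2})|x_i|^2+\big\langle x_i,(1+\ii)(\bar x-x_i/N)\big\rangle .
\]
Then $F_i(x_i,\sigma)=Mx_i+(1+\ii)\sigma$, where $M=N^{-2}-\ii N^{-1}$. The mapping $F$ is a normal matrix with eigenvalues $M$ and $M+1+\ii$. Hence it is $\frac12$-cocoercive and $N^{-2}$-strongly monotone. Moreover $L\le2$, and the unique v-GNE is $0$.

\begin{proposition}\label{pr:large}
Let $W(k)\equiv W$ be symmetric, with an eigenvalue $w\in[\frac12,1)$.
\begin{enumerate}[(i)]
\item If $\gamma_k\equiv\gamma$ and $\alpha\gamma>4(1-w)/N$, then the v-GNE is unstable under Algorithm 1.
\item Replace the strategy update by a linear law with transfer function $-P$ from $F_i(x_i^k,\hat\sigma_i^k)$ to $x_i^k$. Let $P$ be real and rational, with a simple pole at $1$ of positive residue. For fixed $P$ and $w$, the closed loop is unstable for all large $N$.
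\end{enumerate}
\end{proposition}

\begin{proof}
Near the origin the dynamics are linear. Let $a_k,g_k\in\CC$ be the coordinates of $\bs x^k,\hat{\bs\sigma}^k$ along an eigenvector for $w$. Then $g_{k+1}=w(g_k+\Delta a_k)$ and $g_0=wa_0$.

(i) With $h=\alpha\gamma$, we have $\Delta a_k=-h(Ma_k+(1+\ii)g_k)$. The eigenvalues of this system are $1+s_1$ and $1+s_2$, where $s_1,s_2$ solve
\[
s^2+\big(1-w+hM+(1+\ii)hw\big)s+hM(1-w)=0 .
\]
By Vieta's formulas, $\re(1/s_1+1/s_2)$ has the sign of
\[
h\big((N-1)w-1-N^{-2}\big)-(1-w)\ \ge\ hN/4-(1-w)>0 .
\]
So one root has positive real part, and one eigenvalue lies outside the unit disc. The initial vector $(1,w)$ is not an eigenvector, since that would force $w=1$. Its trajectory is therefore unbounded.

(ii) The modes solve $1/P(z)+M+(1+\ii)w\frac{z-1}{z-w}=0$. For $M=0$, the point $z=1$ is a root with derivative $A_1+\ii A_2$, where $A_1$ is real and $A_2=w/(1-w)>0$. By the implicit function theorem, there is a root $z=1+\ii N^{-1}/(A_1+\ii A_2)+O(N^{-2})$. Its real part exceeds $1$ for large $N$.
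\end{proof}

\begin{remark}\label{rem:gap}
Part (ii) covers heavy-ball and optimistic gradient updates. Part (i) shows that \eqref{eq:gam} has the right dependence on connectivity when $C=0$. Indeed, let $W\succeq0$ have second largest eigenvalue $w\ge\frac12$. Then \eqref{eq:mix} holds with $(\theta,\rho)=(1,w)$. With $\delta=\alpha=\frac12$ and $\tau=2$, Theorem \ref{th:strong} admits all $\gamma$ below an absolute constant times $(1-w)/N$.
\end{remark}

\subsection{A two-agent game with all rotation rates}
To defeat all step sizes at once, we place ever slower rotations on nested annuli around the equilibrium. From now on, $\eta>0$ is a sufficiently small absolute constant. The constants in $O(\cdot)$ are absolute and do not depend on $\eta$. Choose parameters
\[
\varepsilon_1=\eta,\qquad 0<\varepsilon_{j+1}\le\varepsilon_j/4,\qquad 0\le\mu_0\le\varepsilon_2^2,
\]
and define the radii $s_1=1$ and $s_{j+1}=\varepsilon_js_j/2$. Note that $s_j$ does not depend on $\varepsilon_j$.

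\begin{lemma}\label{lem:G}
There is a strictly monotone $C^1$ mapping $G(\zeta)=(\mu+\ii\kappa)\zeta$ on $\CC$, where $\mu,\kappa\ge0$ are functions of $|\zeta|$, such that:
\begin{enumerate}[(i)]
\item $G$ is $1$-cocoercive and $O(\eta)$-Lipschitz, and $G-\mu_0\Id$ is monotone;
\item $\kappa\le2\eta$ everywhere, and $\mu\ge\eta^2$ for $|\zeta|\ge\eta$;
\item for $j\ge2$, we have $\kappa\ge\varepsilon_j$ if $|\zeta|\ge s_j/6$, and $\mu\le\mu_0+O(2^j\varepsilon_j^2)$ if $s_j/6\le|\zeta|\le s_j$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{app:G}. \end{proof}

Let $N=2$ and $n=3$. For $\bs v=(v_1,v_2)$ with $v_i=(u_i,t_i)\in\CC\times\R$, introduce the linear coordinates
\[
\zeta=\zeta_1+\ii\zeta_2=\re u_1-\tfrac\ii2\re u_2,\quad
\phi=u_2-2\ii u_1,\quad
\psi=t_1-t_2-\eta\re u_2,\quad
\vartheta=t_1+t_2,
\]
and the functions
\[
\hat J_1=\frac{|\phi|^2+\psi^2}2+\int_0^{\zeta_1}\re G(a+\ii\zeta_2)\,da,\qquad
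\hat J_2=\frac{|\phi|^2+\psi^2}2+\int_0^{\zeta_2}\im G(\zeta_1+\ii a)\,da .
\]
Each $\hat J_i$ is convex in $v_i$. The pseudo-gradient $f=(f_1,f_2)$, with $f_i=\nabla_{v_i}\hat J_i$, has components
\begin{equation}\label{eq:f}
f_{u_1}=2\ii\phi+\re G,\qquad f_{u_2}=\phi-\eta\psi-\tfrac12\im G,\qquad f_{t_1}=-f_{t_2}=\psi .
\end{equation}
The quadratic term contributes a $\frac18$-cocoercive mapping and $G$ contributes a $1$-cocoercive one. Hence $f$ is $\frac19$-cocoercive. Moreover,
\begin{equation}\label{eq:vf}
\langle\bs v,f(\bs v)\rangle=|\phi|^2+\psi^2+\mu|\zeta|^2,
\end{equation}
so the zeros of $f$ form the line $Z=\{u_1=u_2=0,\ t_1=t_2\}$.

Let $\bs v^0$ be the point with $\zeta=1$, $\phi=\frac1{10}\im G(1)+\frac{2\ii}5\re G(1)$ and $\psi=\vartheta=0$. The decisions are $\bs x=\bs v-\bs v^0$, and $\Omega_i$ is the ball of radius $10$ centered at $0$. The cost $J_i(x_i,\bar x)$ is $\frac{\eta^2}2\hat J_i$, with the opponent's decision written as $2\bar x-x_i$. Assumption \ref{as:game} then holds with $\chi=L=1$. The \emph{planar version} of the game, with $n=2$, is obtained by deleting $t_1,t_2,\psi,\vartheta$ everywhere. It is strictly monotone, and its unique v-GNE is $\bs x^*=-\bs v^0$.

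We start from $\bs x^0=0$ and use
\[
W(k)=\frac12\begin{bmatrix}1+w_k&1-w_k\\1-w_k&1+w_k\end{bmatrix},\qquad w_k\in\{0,\tfrac12\}.
\]
The two agents thus communicate at every stage. Put $h_k=\eta^2\alpha\gamma_k/2\le\eta^2$, and let $g^k=(g_u^k,g_t^k)=\hat\sigma_1^k-\hat\sigma_2^k$. Since $\hat\sigma_1^k+\hat\sigma_2^k=x_1^k+x_2^k$, Algorithm 1 without its projections reads
\begin{equation}\label{eq:dyn}
\begin{aligned}
\Delta v_1^k&=-h_kf_1(v_1^k,v_2^k+g^k),& \Delta v_2^k&=-h_kf_2(v_1^k-g^k,v_2^k),\\
g^{k+1}&=w_{k+1}(g^k+\Delta v_1^k-\Delta v_2^k),& g^0&=0 .
\end{aligned}
\end{equation}
We measure the lag by $\ell_0=0$ and $\ell_{k+1}=w_{k+1}(\ell_k+h_k)$, so that $\ell_k\le\eta^2$. Let $D_k=\operatorname{dist}(\bs v^k,Z)$ and $b^k=u_1^k-u_2^k$.

\begin{lemma}\label{lem:dyn}
Along \eqref{eq:dyn}, with $\mu$ and $\kappa$ evaluated at $\zeta^k$:
\begin{enumerate}[(i)]
\item $2|\zeta^k|\le D_k\le3|\zeta^k|$, $D_k\le3$ and $D_{k+1}\ge D_k/2$;
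\item $h_k|\zeta^k|^2\big(2\ell_k\kappa-O(\mu)\big)\le D_{k+1}^2-D_k^2\le h_k|\zeta^k|^2(4\eta^2\kappa-\mu)$;
\item $-\im\big((b^k)^\dagger\Delta b^k\big)\ge\frac12h_k\kappa|\zeta^k|^2+D_{k+1}^2-D_k^2$;
\item $\Delta\vartheta^k=\eta h_k\re g_u^k$ and $|\Delta\vartheta^k|\le1$.
\end{enumerate}
Statements (i)--(iii) also hold for the planar version.
\end{lemma}
\begin{proof} See Appendix \ref{app:dyn}. \end{proof}

If $|\vartheta^k|\le2$ for all $k$, and always in the planar version, (i) gives $\|\bs x^k\|\le8$. The gradient steps before relaxation have norm $O(\eta^2)$. The projections are then inactive, so \eqref{eq:dyn} is exactly Algorithm 1.

\begin{lemma}\label{lem:trap}
There is an absolute constant $B$ with the following property. Let $j\ge2$ and $\mu_0\le\varepsilon_j^2$, and suppose that
\begin{equation}\label{eq:trap}
\textstyle\sum_{k<K}h_k\varepsilon_j\,(B2^j\varepsilon_j-\ell_k)_+\le\frac12 .
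\end{equation}
Then $D_k\ge s_j/2$ and $|\zeta^k|\ge s_j/6$ for all $k\le K$.
\end{lemma}

\begin{proof}
If $s_j/2\le D_k\le2s_j$, then $s_j/6\le|\zeta^k|\le s_j$. By Lemmas \ref{lem:G}(iii) and \ref{lem:dyn}(ii), for a suitable $B$, the decrease $D_k^2-D_{k+1}^2$ is then at most $s_j^2$ times the $k$-th term of \eqref{eq:trap}.

Suppose that $D_k<s_j/2$ for the first time at some $k\le K$. Since $D_0\ge2>2s_j$, there is a last $k'<k$ with $D_{k'}>2s_j$. Then $D_{k'+1}>s_j$, and \eqref{eq:trap} gives $D_k^2\ge s_j^2/2$. This is a contradiction.
\end{proof}

\subsection{Fixed step sizes and the optimal rate}
\begin{theorem}\label{th:fixed}
Consider two agents with the fixed mixing matrix $W=\frac14\left[\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right]$ and $\bs x^0=0$. All games below have $n=2$ and the same local sets, and satisfy Assumption \ref{as:game} with $\chi=L=1$. There are absolute constants $\xi_0,B_1,B_2>0$ such that:
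\begin{enumerate}[(i)]
\item There is one strictly monotone game for which $\inf_k\|\bs x^k-\bs x^*\|>0$, for every $\alpha\in(0,2)$ and every fixed $\gamma\in(0,1]$.
\item For every $\xi\in(0,\xi_0]$, there is a $\xi$-strongly monotone game for which the same conclusion holds whenever $\alpha\gamma\ge B_1\sqrt\xi$.
\item Let $\alpha=1$. For every $K\ge1$, there is a game with $\|\bs x^*\|\le3$ for which every non-increasing sequence $(\gamma_k)$ gives $\min_{k\le K}r_k\ge B_2K^{-1/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the planar version with $w_k\equiv\frac12$, so that $D_k=\|\bs x^k-\bs x^*\|$. For non-increasing steps, $\ell_k\ge h_k/2$ when $k\ge1$. The term $k=0$ of \eqref{eq:trap} is $O(\eta^4)$, hence at most $\frac14$.

(i) Take $\varepsilon_j=4^{1-j}\eta$ and $\mu_0=0$. Given $h_k\equiv h>0$, choose $j\ge2$ with $B2^j\varepsilon_j\le h/2$. All terms of \eqref{eq:trap} with $k\ge1$ vanish, so $D_k\ge s_j/2$ for all $k$.

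(ii) Take $\mu_0=\varepsilon_2^2$. For any two points,
\[
\langle f(\bs v)-f(\bs v'),\bs v-\bs v'\rangle\ge|\phi-\phi'|^2+\varepsilon_2^2|\zeta-\zeta'|^2 .
\]
So $F$ is $a\varepsilon_2^2$-strongly monotone for an absolute constant $a>0$. Choose $\varepsilon_2=\sqrt{\xi/a}$, which is admissible for $\xi\le\xi_0:=a\eta^2/16$. If $h\ge8B\varepsilon_2$, the argument in (i) applies with $j=2$.

(iii) Take $\mu_0=0$ and $\varepsilon_2=\min\{\eta/4,(32B^2K)^{-1/3}\}$. For $j=2$ and $k\ge1$, the $k$-th term of \eqref{eq:trap} is at most
\[
h_k\varepsilon_2(4B\varepsilon_2-h_k/2)_+\le8B^2\varepsilon_2^3\le\tfrac1{4K}.
\]
Hence $|G(\zeta^k)|\ge\varepsilon_2s_2/6=\varepsilon_2\eta/12$ for $k\le K$. By \eqref{eq:f}, $G=f_{u_1}-2\ii f_{u_2}$, so $|G|\le\sqrt5\,\|f\|$. Finally, $r_k=\frac{\eta^2}2\|f(\bs v^k)\|$.
\end{proof}

\subsection{Vanishing step sizes}
With vanishing steps, a time-varying network can turn the rotation into a drift along the set of equilibria.

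\begin{theorem}\label{th:sharp}
Let $\alpha\in(0,2)$, and let $(\gamma_k)\subset(0,1]$ be non-increasing with $\sup_kk\gamma_k^3=\infty$. There are a two-agent game satisfying Assumption \ref{as:game} with $\chi=L=1$, and symmetric mixing matrices satisfying Assumption \ref{as:net} with $Q=1$, for which the sequence $(\bs x^k)$ started at $0$ does not converge.
\end{theorem}

\begin{proof}
\emph{The game.} Call $K$ a record if $(k+1)h_k^3\le(K+1)h_K^3$ for all $k\le K$. There are infinitely many records. Along them, both $(K+1)h_K^3$ and $(K+1)h_K$ tend to infinity. At a record,
\[
\textstyle\sum_{k\le K}h_k\le h_K(K+1)^{1/3}\sum_{k\le K}(k+1)^{-1/3}\le\frac32(K+1)h_K .
\]
Take $n=3$ and $\mu_0=0$. For $j=2,3,\dots$, the radius $s_j$ is already determined by $\varepsilon_1,\dots,\varepsilon_{j-1}$. Choose a record $K=K_j\ge j$ so large that
\begin{equation}\label{eq:choice}
\varepsilon_j:=\big(3B2^j(K+1)h_K\big)^{-1/2}\le\varepsilon_{j-1}/4
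\qquad\text{and}\qquad s_j^2\varepsilon_jKh_K^2\ge j .
\end{equation}
The second condition can be met because, for fixed $j$, its left side grows like $(Kh_K^3)^{1/2}$. Then \eqref{eq:trap} holds for any choice of $(w_k)$. Therefore
\begin{equation}\label{eq:rot}
\kappa|\zeta^k|^2\ge\varepsilon_js_j^2/36\qquad(k\le K_j).
\end{equation}

\emph{The network.} Let $\varsigma_0=1$ and $w_0=0$. For $k\ge1$, let $\varsigma_k=-1$ if $\vartheta^k\ge1$, let $\varsigma_k=1$ if $\vartheta^k\le-1$, and let $\varsigma_k=\varsigma_{k-1}$ otherwise. Set $w_k=\frac12$ if $\varsigma_k\re(g_u^{k-1}+\Delta b^{k-1})>0$, and $w_k=0$ otherwise. This recursion defines a fixed sequence of matrices, for which
\begin{equation}\label{eq:rect}
\varsigma_k\re g_u^k=\tfrac12\big(\varsigma_k\re(g_u^{k-1}+\Delta b^{k-1})\big)_+\ge0 .
\end{equation}
By Lemma \ref{lem:dyn}(iv), $|\vartheta^k|\le2$ for all $k$, so the projections are inactive.

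\emph{Oscillation.} It suffices to show that $\varsigma_k$ changes sign infinitely often. Suppose instead that $\varsigma_k=\varsigma$ for all $k\ge k_0$. For $k\ge k_0$, \eqref{eq:rect} gives $\varsigma\re g_u^{k+1}\ge\frac12(\varsigma\re\Delta b^k)_+$. Put $V_K=\sum_{k=k_0}^{K-1}|\re\Delta b^k|$. Since $b^k$ is bounded, $\sum_{k=k_0}^{K-1}(\varsigma\re\Delta b^k)_+\ge V_K/2-O(1)$. Lemma \ref{lem:dyn}(iv) and the monotonicity of $(h_k)$ now give
\begin{equation}\label{eq:VK}
4\ge\varsigma(\vartheta^{K+1}-\vartheta^{k_0+1})\ge\tfrac\eta4h_K\big(V_K-O(1)\big).
\end{equation}
On the other hand, we have the identity
\[
\im\big((b^k)^\dagger\Delta b^k\big)=\Delta(\re b^k\im b^k)-(\im b^k+\im b^{k+1})\re\Delta b^k .
\]
Summing it and using Lemma \ref{lem:dyn}(iii) yields $\sum_{k=k_0}^{K-1}h_k\kappa|\zeta^k|^2=O(1+V_K)$. For $K=K_j\ge2k_0$, \eqref{eq:choice} and \eqref{eq:rot} then give $j=O\big(h_K(1+V_K)\big)$. This contradicts \eqref{eq:VK} as $j\to\infty$.
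\end{proof}

\section{Conclusion}\label{sec:concl}
Fixed step sizes in the algorithm of \cite{BNG} are justified by strong monotonicity, and cannot be justified by cocoercivity alone. For $\gamma_k=(k+1)^{-b}$, the algorithm converges on all cocoercive games if $\frac13<b\le1$, and fails on some if $0\le b<\frac13$.

Two points remain open. We do not settle sequences with $\gamma_k=O(k^{-1/3})$ and $\sum\gamma_k^3=\infty$, which include $b=\frac13$. The dependence of \eqref{eq:gam} on connectivity is shown to be sharp only for $C=0$. Also, the negative results concern this estimator with fixed or non-increasing steps. They are not lower bounds for all distributed algorithms.

\appendices
\section{Proof of Lemma \ref{lem:err}}\label{app:err}
By double stochasticity and the initialization, $\hat{\bs\sigma}^k$, $\hat{\bs z}^k$ and $\bs y^{k+1}$ have averages $\bar x^k$, $\bar\lambda^k$ and $\frac1NC(2\tilde{\bs x}^k-\bs x^k)-\bar c$. Let $C_{\rm d}=\operatorname{blkdiag}(C_i)$. Writing the two projections as normal-cone inclusions gives the inclusion in \eqref{eq:incl}, with $p^k=\col(p_x^k,p_\lambda^k)$ and
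\[
p_x^k=\bs F(\bs x^k,\hat{\bs\sigma}^k)-F(\bs x^k)+C_{\rm d}^\top\hat{\bs z}^k_\perp,\qquad
p_\lambda^k=-\bs y^{k+1}_\perp-\hat{\bs z}^k_\perp .
\]
The resolvent is nonexpansive in $\|\cdot\|_\Phi$, so $\|e^k\|_\Phi\le\|p^k\|/\sqrt\tau\le\sqrt2\,\|p^k\|$. It remains to bound $p^k$. We write $\lesssim$ for inequalities up to a constant of the stated kind.

If $\bs v^{k+1}=(W(k)\otimes I)\bs v^k+\bs a^k$, then \eqref{eq:mix} gives
\begin{equation}\label{eq:track}
\textstyle\|\bs v^k_\perp\|\le2\theta\big(\rho^k\|\bs v^0\|+\sum_{s<k}\rho^{k-1-s}\|\bs a^s\|\big).
\end{equation}
Mixing does not increase $\|\bs v_\perp\|$. Hence $\|\hat{\bs\sigma}^k_\perp\|+\|\hat{\bs z}^k_\perp\|\lesssim E_k$, and so $\|p_x^k\|\lesssim E_k$.

The point $\tilde{\bs x}^k$ is a Lipschitz function of $(\bs\omega^k,p_x^k)$, and $E_{k-1}\le E_k/\varrho$. Thus
\[
\|\tilde{\bs x}^k-\tilde{\bs x}^{k-1}\|+\|\bs x^k-\bs x^{k-1}\|\lesssim E_k\qquad(k\ge1).
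\]
The same holds for $k=0$, since $E_0\ge\operatorname{diam}\bs\Omega$. The input of the $\bs y$-recursion at a stage $s\le k$ therefore has norm $\lesssim E_s\le\varrho^{s-k}E_k$. By \eqref{eq:track} and $\rho=\varrho^2$,
\[
\textstyle\|\bs y_\perp^{k+1}\|\lesssim\rho^kE_0+\sum_{s\le k}\varrho^{k-s}E_k\lesssim E_k .
\]
Only the last sum makes the constant depend on $\rho$, and it is absent if $C=0$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:G}}\label{app:G}
Fix smooth non-decreasing functions $\pi_1,\pi_2:[0,\infty)\to[0,1]$. Let $\pi_1=0$ on $[0,2]$ and $\pi_1=1$ on $[3,\infty)$. Let $\pi_2=0$ on $[0,1]$, $\pi_2'>0$ on $(1,4)$, and $\pi_2=1$ on $[4,\infty)$. With $r=|\zeta|$, define
\[
H(\zeta)=\ii\pi_1(r)\zeta+A\,\pi_2(r)\zeta/r,\qquad P(\zeta)=\pi_1(3r)\zeta .
\]
The Jacobian of the first term of $H$ is skew-symmetric except on $2\le r\le3$. That of $\pi_2(r)\zeta/r$ is symmetric with eigenvalues $\pi_2'$ and $\pi_2/r$, which are nonnegative, and positive on $[2,3]$. So $H$ is monotone for a large absolute constant $A$. The Jacobian of $P$ is symmetric positive semidefinite. Let $\Lambda\ge1$ bound the norms of the Jacobians of $H$ and $P$.

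Put $a_j=\varepsilon_js_j$ and $\mu_j=2^{j+3}\Lambda^2\varepsilon_j^2$, and define
\[
G_j(\zeta)=a_j(\varepsilon_jH+\mu_jP)(\zeta/a_j)\quad(j\ge1),\qquad G_0=\mu_0\Id,\qquad\textstyle G=\sum_{j\ge0}G_j .
\]
For small $\eta$, we have $\mu_j\le\varepsilon_j$ and $\Lambda\mu_j\le2^{-j-1}$ for all $j\ge1$. The Jacobian $G_j'$ has norm at most $2\Lambda\varepsilon_j$. Hence $G$ is $C^1$ and $O(\eta)$-Lipschitz.

For $r\ge a_j$, we have $\langle G_j'v,v\rangle\ge\mu_j|v|^2$. For $r<a_j$, the matrix $G_j'$ is symmetric positive semidefinite with norm at most $2^{-j-1}$. In both cases, and also for $j=0$, we get $\langle G_j'v,v\rangle\ge2^{j+1}|G_j'v|^2$. By the Cauchy--Schwarz inequality,
\[
\textstyle|G'v|^2\le\sum_{j\ge0}2^{j+1}|G_j'v|^2\le\langle G'v,v\rangle .
\]
Thus $2G-\Id$ is nonexpansive, that is, $G$ is $1$-cocoercive. Every $G_j$ is monotone, which completes (i). Strict monotonicity follows from $a_j\to0$.

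For (ii), $\kappa\le\sum_j\varepsilon_j\le2\eta$, and $\mu\ge\mu_1\ge\eta^2$ when $r\ge a_1=\eta$. For (iii), if $r\ge s_j/6$ then $r\ge3a_j$, so $G_j$ contributes $\varepsilon_j$ to $\kappa$. If also $r\le s_j=a_{j-1}/2$, then $G_1,\dots,G_{j-1}$ vanish at $\zeta$. Therefore $\mu\le\mu_0+\sum_{l\ge j}(\mu_l+6A\varepsilon_l^2)=\mu_0+O(2^j\varepsilon_j^2)$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:dyn}}\label{app:dyn}
We omit the index $k$ and mark stage $k+1$ by a superscript $+$. The planar version is covered by deleting the $t$-components and $\psi$.

\emph{Identities.} Let
\[
\varpi=f_{u_2}-2\ii f_{u_1}=5\phi-\eta\psi-\tfrac12\im G-2\ii\re G,\qquad q=|\varpi|+|\psi| .
\]
From \eqref{eq:f} and the definition of the coordinates,
\begin{equation}\label{eq:id}
5f_{u_1}=G+2\ii(\varpi+\eta\psi),\qquad u_1=\zeta+\tfrac\ii2\re\phi,\qquad u_2=2\ii u_1+\phi .
\end{equation}
Write \eqref{eq:dyn} as $\Delta\bs v=-h(f+\mathsf e)$. Since $G$ is $O(\eta)$-Lipschitz, \eqref{eq:f} gives
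\begin{equation}\label{eq:e}
\mathsf e_{u_i}=2\ii g_u+O(\eta\|g\|)\quad(i=1,2),\qquad
\mathsf e_{t_1}=-g_t-\eta\re g_u,\qquad \mathsf e_{t_2}=g_t .
\end{equation}

\emph{Two invariants.} We claim that, for an absolute constant $A_0$ and at all stages,
\begin{equation}\label{eq:inv}
q\le A_0\eta|G|,\qquad\|g+\ell(f_1-f_2)\|\le\eta\ell|G| .
\end{equation}
Both left sides vanish at $k=0$, by the choice of $\bs v^0$. Assume \eqref{eq:inv} at stage $k$, with $\eta$ so small that $A_0\eta\le1$. The estimates in the induction step use only $q\le|G|$, so their constants do not depend on $A_0$.

By \eqref{eq:id}, $f$ and $\phi$ are $O(|G|)$. Hence $g$ and $\mathsf e$ are $O(\ell|G|)=O(\eta^2|G|)$. It follows that $\Delta\bs v$ and $\Delta f$ are $O(h|G|)$, and $\Delta G=O(\eta h|G|)$. In particular, $|G^+|\ge(1-h)|G|$. Also $\Delta\phi=-h\varpi+O(\eta^2h|G|)$, and so
\[
\Delta\varpi=-5h\varpi+O(\eta h|G|),\qquad\Delta\psi=-2h\psi+O(\eta h|G|).
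\]
Thus $q^+\le(1-2h)q+A_0\eta h|G|$ for an absolute constant, which we take as $A_0$. This gives $q^+\le A_0\eta(1-h)|G|\le A_0\eta|G^+|$.

For the second invariant, \eqref{eq:dyn} gives
\[
g^++\ell^+(f_1^+-f_2^+)=w^+\big[g+\ell(f_1-f_2)-h(\mathsf e_1-\mathsf e_2)+(\ell+h)\Delta(f_1-f_2)\big].
\]
The norm of the right side is at most $w^+(\eta\ell+O(\eta^2h))|G|$. For small $\eta$, this is at most $w^+\eta(\ell+h)(1-h)|G|\le\eta\ell^+|G^+|$. So \eqref{eq:inv} holds at all stages.

\emph{Consequences.} Let $\bs v^\circ$ be the component of $\bs v$ orthogonal to $Z$, so that $D=\|\bs v^\circ\|$. Since $|G|=O(\eta|\zeta|)$, \eqref{eq:id} and \eqref{eq:inv} give
\begin{gather}
u_1=\zeta+O(\eta|\zeta|),\qquad u_2=2\ii\zeta+O(\eta|\zeta|),\qquad t_1-t_2=O(\eta|\zeta|),\label{eq:pos}\\
f_{u_1}-f_{u_2}=\tfrac{1-2\ii}5G+O(\eta|G|),\qquad g_u=-\ell\,\tfrac{1-2\ii}5G+O(\eta\ell|G|).\label{eq:vel}
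\end{gather}
Hence $D=(\sqrt5+O(\eta))|\zeta|$ and $|D^+-D|=O(\eta hD)$. This proves (i), except for the bound $D\le3$.

We have $\zeta^\dagger G=(\mu+\ii\kappa)|\zeta|^2$ and $(4+2\ii)(1-2\ii)=8-6\ii$. By \eqref{eq:e}, \eqref{eq:pos} and \eqref{eq:vel},
\[
\langle\bs v^\circ,\mathsf e\rangle=\re\big((4+2\ii)\zeta^\dagger g_u\big)+O(\eta\ell|\zeta||G|)
=-\ell|\zeta|^2\Big(\frac{8\mu+6\kappa}5+O\big(\eta(\mu+\kappa)\big)\Big).
\]
So $-\langle\bs v^\circ,\mathsf e\rangle$ lies between $\ell|\zeta|^2(\mu+\kappa)$ and twice this value.

Cocoercivity of $G$ gives $|G|^2\le\mu|\zeta|^2$. Since $f$ is orthogonal to $Z$, \eqref{eq:vf} gives $\mu|\zeta|^2\le\langle\bs v^\circ,f\rangle=O(\mu|\zeta|^2)$. Likewise, $\|f+\mathsf e\|^2=O(\mu|\zeta|^2)$. Substituting these bounds in
\[
(D^+)^2-D^2=-2h\langle\bs v^\circ,f\rangle-2h\langle\bs v^\circ,\mathsf e\rangle+O(h^2\mu|\zeta|^2),
\]
and using $h,\ell\le\eta^2$, proves (ii).

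By (ii) and Lemma \ref{lem:G}(ii), $D^+\le D$ whenever $|\zeta|\ge\eta$. Otherwise $D^+=O(\eta)$. Since $D_0\le3$, this completes (i).

By \eqref{eq:pos} and \eqref{eq:vel}, $b=(1-2\ii)\zeta+O(\eta|\zeta|)$ and $\Delta b=-h\frac{1-2\ii}5G+O(\eta h|G|)$. Therefore
\[
-\im(b^\dagger\Delta b)=h|\zeta|^2\big(\kappa+O(\eta(\kappa+\mu))\big)\ge h|\zeta|^2\big(\tfrac34\kappa-\mu\big).
\]
Together with the upper bound in (ii), this gives (iii). Finally, $f_{t_1}+f_{t_2}=0$, so (iv) follows from \eqref{eq:e} and $g=O(\eta^2)$. \hfill$\blacksquare$

\end{document}
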